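\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ci}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Nonlinear symmetries and isometries of\\ Gaussian graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

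\begin{abstract}
The linear transformations that preserve a Gaussian graphical model are known for undirected graphs and for chain graphs without flags. We remove both the linearity and the restriction on the graph. For every centred Gaussian model defined by conditional independence statements, we show that each invertible transformation of the data that preserves the model, even a nonlinear or randomized one, acts on the model as a matrix does. We describe the group of these matrices by a pre-order read off from the statements. For undirected graphs we go further and determine all isometries, local or global, of the Fisher--Rao metric. In particular, any open piece of the model determines the graph. The key is a sharp lower bound, with its equality cases, on the sectional curvature of an arbitrary linear concentration model. An example shows that the description of the isometries does not extend to directed graphs.
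\end{abstract}

\section{Introduction and results}\label{sec:intro}

Invariant tests and equivariant estimators are defined relative to a group acting on a statistical model, so one would like to know the largest such group. For the Gaussian model of an undirected graph, Draisma, Kuhnt and Zwiernik (2013, Theorem~1.1) proved that the linear transformations preserving the model are generated by the automorphisms of the graph and by an explicit group of block triangular matrices. Draisma and Zwiernik (2017) extended this to chain graphs without flags, a class that contains all directed acyclic graphs. Both results assume from the outset that the transformation is linear. In this paper we show that nothing is lost by that assumption, and we find the group for all conditional independence models. For undirected graphs we also show that the group can be recovered, up to explicit exceptions, from the Fisher information alone.

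Write $[m]=\{1,\dots,m\}$, let $\cS_m$ be the space of real symmetric $m\times m$ matrices, and let $\cS_m^+$ be its positive definite cone. We identify the distribution $\cN_K=\cN(0,K^{-1})$ with its concentration matrix $K\in\cS_m^+$. If $X$ has concentration matrix $K$ and $g\in\GL_m(\RR)$, then $gX$ has concentration matrix $g\cdot K:=g^{-T}Kg^{-1}$. For an undirected graph $\cG$ on $[m]$, let $\cS_\cG$ be the space of symmetric matrices that vanish at the nonedges, and put $\cS_\cG^+=\cS_\cG\cap\cS_m^+$.

A \emph{statement} $(a,b\,|\,S)$, where $a\ne b$ and $S\subseteq[m]\setminus\{a,b\}$, asserts that $X_a$ and $X_b$ are independent given $X_S$. Any list $\cA$ of statements defines a \emph{conditional independence model}
\[
M=\{K\in\cS_m^+ : \cN_K\text{ satisfies all statements in }\cA\}.
\]
We write $\cI$ for the set of all statements that hold throughout $M$, and $\Aut(\cI)$ for the group of permutation matrices that preserve $\cI$. The Gaussian distributions that are Markov to an undirected graph, a chain graph or an ancestral graph form such a model. Our running example is the chain graph $1\to2-3\leftarrow4$, which has flags. Its Lauritzen--Wermuth--Frydenberg (LWF) and Andersson--Madigan--Perlman (AMP) interpretations are given by
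\[
\cA_{\rm LWF}=\{(1,4|\emptyset),(1,3|24),(2,4|13)\},\qquad
\cA_{\rm AMP}=\{(1,4|\emptyset),(1,3|4),(2,4|1)\}.
\]

\subsection{The group of all symmetries}

Call a map $\varphi:M\to M$ a \emph{symmetry} if, for some sample size $n\ge1$, there are Markov kernels $Q,Q'$ on $\RR^{m\times n}$ such that
\[
Q\,\cN_K^{\otimes n}=\cN_{\varphi(K)}^{\otimes n}\quad\text{and}\quad
Q'\cN_{\varphi(K)}^{\otimes n}=\cN_K^{\otimes n}\qquad\text{for all }K\in M.
\]
This is equivalence of experiments in the sense of Blackwell (1953). It covers every bimeasurable bijection of $\RR^{m\times n}$ that maps the model into itself, including those that mix the observations. The linear symmetries come from
\[
G=\{g\in\GL_m(\RR): g\cdot M\subseteq M\}.
\]

Put $i\preccurlyeq i$ for all $i$. For $i\neq j$, put $j\preccurlyeq i$ if, for each $(a,b\,|\,S)\in\cA$ with $i\in S\cup\{a,b\}$ and $j\notin S$, every distribution in $M$ satisfies
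\begin{equation}\label{eq:crit}
a\ci\{b,i,j\}\mid S\setminus i\qquad\text{or}\qquad b\ci\{a,i,j\}\mid S\setminus i .
\end{equation}
Here $a\ci B\mid S'$ counts as false when $a\in B$. Finally, let
\[
G^0=\{g\in\GL_m(\RR): g_{ij}=0\text{ unless }j\preccurlyeq i\}.
\]

\begin{thm}\label{thm:main}
Let $M$ be any conditional independence model.
\begin{enumerate}
\item[(a)] The relation $\preccurlyeq$ is a pre-order that depends only on $M$, and $G=\Aut(\cI)\,G^0$.
\item[(b)] A map $\varphi:M\to M$ is a symmetry if and only if there is a $g\in G$ with $\varphi(K)=g\cdot K$ for all $K\in M$.
\end{enumerate}
\end{thm}

Suppose that some distribution in $M$ satisfies only the statements in $\cI$. Testing \eqref{eq:crit} at that distribution shows that one of the two alternatives must hold throughout $M$. This applies to chain graphs under either interpretation and to ancestral graphs [Levitz, Perlman and Madigan (2001), Richardson and Spirtes (2002), Pe\~na (2011)]. For these, \eqref{eq:crit} is a pair of separation queries in the graph.

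For an undirected graph, take one statement $(a,b\,|\,[m]\setminus\{a,b\})$ for each nonedge. Then $j\preccurlyeq i$ says that the closed neighbourhood of $j$ contains that of $i$, and part (a) is the theorem of Draisma, Kuhnt and Zwiernik (2013). In the running example, $G^0$ is diagonal for the LWF model, whereas the AMP model has $1\preccurlyeq2$ and $4\preccurlyeq3$.

For a single observation, the transformation itself is determined up to sign.

\begin{cor}\label{cor:pm}
Suppose that the pairs $\{i,j\}$ with $K_{ij}\neq0$ for some $K\in M$ form a connected graph on $[m]$. If a bimeasurable bijection $f$ of $\RR^m$ maps the model into itself, then there is a $g\in G$ such that $f(x)\in\{gx,-gx\}$ for almost all $x$.
\end{cor}

For unrestricted normal and Wishart families, results of this type go back to Nabeya and Kariya (1986). Our proof of (b) passes through linear maps that preserve the determinant. On all of $\cS_m$ these are classical; see Eaton (1969). Related linear rigidity was proved by Hildebrand (2016) for cones generated by rank-one matrices, which include the closure of $\cS_\cG^+$ when $\cG$ is decomposable.

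\subsection{Isometries of the Fisher--Rao metric}

A symmetry preserves the Fisher--Rao metric, which is $\frac12\la\cdot,\cdot\ra_K$ for
\[
\la A,B\ra_K=\tr(K^{-1}AK^{-1}B).
\]
Preserving this metric is a much weaker requirement, since it does not refer to the sample space and makes sense on a small piece of the model. We next determine all such maps for undirected graphs.

Let $\cG$ have connected components of sizes $m_1,\dots,m_c$. Write the corresponding diagonal blocks of $K\in\cS_\cG^+$ as
\begin{equation}\label{eq:split}
K_r=e^{t_r/\sqrt{m_r}}\hat K_r,\qquad \det\hat K_r=1 .
\end{equation}
Besides the elements of $G$, there are two evident kinds of isometry. A \emph{determinant motion} applies a Euclidean motion to $(t_1,\dots,t_c)\in\RR^c$ and keeps every $\hat K_r$. An \emph{inversion} replaces $K_r$ by $K_r^{-1}$ for a component that is a complete graph.

\begin{thm}\label{thm:isom}
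Let $\cG$ and $\cH$ be undirected graphs. Let $\phi$ be a Fisher--Rao isometry from a nonempty connected open subset of $\cS_\cG^+$ onto an open subset of $\cS_\cH^+$. Then $\cG$ and $\cH$ are isomorphic. After relabelling so that $\cH=\cG$, the map $\phi$ is the restriction of a composition of elements of $G$, determinant motions and inversions.
\end{thm}

Thus, when $\cG$ is connected and not complete, the isometry group of $\cS_\cG^+$ is
\[
(G/\{\pm I\})\rtimes\mathbb Z/2\mathbb Z,
\]
where the second factor is generated by $K\mapsto(\det K)^{-2/m}K$. Since $K\mapsto K^{-1}$ is an isometry of $\cS_m^+$, the theorem also determines the isometries of covariance graph models.

For the complete graph, where the model is a symmetric space, the isometry group was found by Dolcetti and Pertici (2019); see also Ishi, Kobayashi and Okuda (2026). Walsh (2018) proved results of a similar shape for the Hilbert and Thompson metrics of cones. In general $\cS_\cG^+$ is not homogeneous, and we know of no earlier description of its Fisher--Rao isometries. Example~\ref{ex:dag} shows that the restriction to undirected graphs is needed.

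\subsection{Curvature of linear concentration models}

Theorem~\ref{thm:isom} rests on an inequality that involves no graph. For a two-dimensional subspace $U\subseteq\RR^m$, let $S^2U\subseteq\cS_m$ be the span of the matrices $uu^T$ with $u\in U$. Given $K\in\cS_m^+$, put
\[
P_U=\{A\in S^2U:\tr(K^{-1}A)=0\}.
\]

\begin{thm}\label{thm:curv}
Let $\cL\subseteq\cS_m$ be any linear subspace that meets $\cS_m^+$. All sectional curvatures of the Fisher--Rao metric on $\cL\cap\cS_m^+$ are at least $-1$. A tangent plane has curvature $-1$ if and only if it equals $P_U$ for some $U$ with $S^2U\subseteq\cL$.
\end{thm}

For $\cL=\cS_m$ this is the commutator inequality of Chern, do Carmo and Kobayashi (1970). Cort\'es Oyarce and Petrache (2026) prove the bound $-1$, and find the extremal planes, for the family of all Gaussian distributions with unknown mean. Such bounds do not pass to submodels, which are rarely totally geodesic. The general bound of the same authors for exponential families (their Theorem~D) gives $-2$ in our setting. We need both the sharp constant and the equality cases, because they make the cliques of $\cG$ visible in the metric.

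\subsection*{Organization of the paper}

We determine $G$ in Section~\ref{sec:G} and treat arbitrary symmetries in Section~\ref{sec:nonlinear}. Section~\ref{sec:curv} proves the curvature bound, and Section~\ref{sec:isom} uses it to classify the isometries. Section~\ref{sec:examples} contains examples, and we end with the questions that remain.

\section{The group $G$}\label{sec:G}

Let $Z\subseteq\cS_m$ be the Zariski closure of the set of covariance matrices of $M$. Each statement is the vanishing of a minor of the covariance matrix, so that set equals $Z\cap\cS_m^+$. Hence $g\in G$ if and only if $gZg^T\subseteq Z$. The descending chain of algebraic sets $g^kZ(g^k)^T$ stabilizes, which forces equality. Therefore $G$ is a closed subgroup of $\GL_m(\RR)$, and $g\cdot M=M$ for all $g\in G$. It contains all invertible diagonal matrices.

\subsection{The identity component}

Let $E_{ij}$ denote the matrix units. The matrix $I+tE_{ij}$ replaces $X_i$ by $X_i+tX_j$.

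\begin{lem}\label{lem:shear}
For $i\ne j$, we have $I+tE_{ij}\in G$ for all $t\in\RR$ if and only if $j\preccurlyeq i$.
\end{lem}

\begin{proof}
Fix a distribution in $M$ and a statement $(a,b\,|\,S)\in\cA$. If $i\notin S\cup\{a,b\}$ or $j\in S$, the substitution does not change the conditional covariance in question. In the other cases we show that the statement survives for all $t$ exactly when \eqref{eq:crit} holds. Write $s_{kl}$ for the conditional covariances given $X_{S\setminus i}$.

If $i=a$, the transformed statement reads $s_{ab}+ts_{jb}=0$. This holds for all $t$ exactly when $b\ci\{a,j\}\mid S$. That is the second alternative in \eqref{eq:crit}, and the first is false. The case $i=b$ is symmetric.

If $i\in S$, the transformed statement reads
\[
s_{ab}\,(s_{ii}+2ts_{ij}+t^2s_{jj})=(s_{ai}+ts_{aj})(s_{bi}+ts_{bj}).
\]
As $j\notin S$, the bracket on the left is a quadratic in $t$ without real roots. It cannot be a product of real linear polynomials. So the identity holds for all $t$ exactly when $s_{ab}=0$ and one factor on the right vanishes identically. This is \eqref{eq:crit}.
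\end{proof}

We now argue as in Draisma, Kuhnt and Zwiernik (2013, Lemma~2.1). The Lie algebra $\mathfrak g$ of $G$ contains the diagonal matrices and is stable under conjugation by the invertible ones, so it is spanned by matrix units. By Lemma~\ref{lem:shear}, these are the $E_{ij}$ with $j\preccurlyeq i$. Thus $\preccurlyeq$ depends only on $M$. It is transitive because $[E_{ij},E_{jk}]=E_{ik}$ for $i\ne k$.

It follows that $G^0$ is a group, block triangular in a suitable order of $[m]$. By Gaussian elimination it is generated by the diagonal matrices and the $I+tE_{ij}$ with $j\preccurlyeq i$ and $j\neq i$. Hence $G^0\subseteq G$.

\subsection{The component group}

We compare two models, as this will be needed in Section~\ref{sec:isom}. For a related statement on congruent graphical matrix spaces, see Li et al.\ (2022).

\begin{prop}\label{prop:perm}
Let $M$ and $M'$ be conditional independence models with $g\cdot M=M'$. Then $g=\sigma g_0$, where $g_0$ lies in the group $G^0$ of $M$ and $\sigma$ is a permutation matrix with $\sigma\cdot M=M'$.
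\end{prop}

\begin{proof}
Choose a permutation $\sigma$ with $g_{\sigma(i),i}\neq0$ for all $i$, and identify it with the matrix that sends $e_i$ to $e_{\sigma(i)}$. The subspace $V_j=\operatorname{span}\{e_i:j\preccurlyeq i\}$ is stable under $\mathfrak g$. So $gV_j$ is stable under $g\mathfrak gg^{-1}$, which is the Lie algebra belonging to $M'$ and contains the diagonal matrices. Hence $gV_j$ is a coordinate subspace.

By the choice of $\sigma$ this subspace contains $\sigma V_j$, and the two have the same dimension. Thus $g_0=\sigma^{-1}g$ preserves each $V_j$. In particular $g_0e_j\in V_j$ for all $j$, which says that $g_0\in G^0$. Finally, $\sigma\cdot M=g\cdot(g_0^{-1}\cdot M)=M'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The model $M$ and the set $\cI$ determine each other, so the permutation matrices in $G$ are those in $\Aut(\cI)$. Now apply Proposition~\ref{prop:perm} with $M'=M$.
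\end{proof}

\section{Nonlinear and randomized transformations}\label{sec:nonlinear}

For vectors $u,v$, write $u^2=uu^T$, $u\vee v=uv^T+vu^T$ and $(u,v)_K=u^TK^{-1}v$. Then
\begin{equation}\label{eq:ip}
\la u^2,x^2\ra_K=(u,x)_K^2,\qquad \la u\vee v,x^2\ra_K=2(u,x)_K(v,x)_K .
\end{equation}
Call $K\in\cS_\cG^+$ \emph{generic} if $(K^{-1})_{ij}\ne0$ whenever $i$ and $j$ lie in the same component of $\cG$. The identity minus a small positive multiple of the adjacency matrix is generic, by the geometric series. So the generic matrices form a dense open set, which is stable under scaling.

The following lemma is used in the proofs of both Theorem~\ref{thm:main}(b) and Theorem~\ref{thm:isom}.

\begin{lem}\label{lem:glue}
Let $\Phi:\cS_\cG\to\cS_{m'}$ be linear. Suppose that there are $v_1,\dots,v_m\in\RR^{m'}$ with $\Phi(e_i^2)=v_i^2$ for each vertex and $\Phi(e_i\vee e_j)=\pm v_i\vee v_j$ for each edge. Suppose also that $\la\Phi A,\Phi B\ra_{K'}=\la A,B\ra_K$ for all $A,B\in\cS_\cG$, for some generic $K$ and some $K'\in\cS_{m'}^+$. Then there is a matrix $h$ with $\Phi(A)=hAh^T$ for all $A\in\cS_\cG$.
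\end{lem}

\begin{proof}
Choose a root $r$ in each component. By \eqref{eq:ip}, $(v_i,v_r)_{K'}^2=(e_i,e_r)_K^2$. After changing the signs of some $v_i$, we may assume that $(v_i,v_r)_{K'}=(e_i,e_r)_K$ for all $i$ in the component of $r$. These numbers are nonzero. For an edge $\{i,j\}$ in this component, pairing $e_i\vee e_j$ with $e_r^2$ now shows that $\Phi(e_i\vee e_j)=+\,v_i\vee v_j$. Let $h$ have columns $v_1,\dots,v_m$.
\end{proof}

\begin{lem}\label{lem:linear}
A symmetry $\varphi$ extends to a linear map $\Phi$ on the span of $M$, and $\det\Phi(A)=\lambda\det A$ for a constant $\lambda>0$.
\end{lem}

\begin{proof}
Take $K_1,\dots,K_r\in M$ and positive weights $\alpha_k$ with sum one. Let $p_k$ be the density of $\cN_{K_k}^{\otimes n}$. Then
\[
\int\prod_kp_k^{\alpha_k}=\left(\frac{\prod_k(\det K_k)^{\alpha_k}}{\det\sum_k\alpha_kK_k}\right)^{n/2}.
\]
This integral is the Hellinger transform. By Jensen's inequality, it cannot decrease when one Markov kernel is applied to all $r$ distributions [Torgersen (1991)]. Using both $Q$ and $Q'$, we find that $\varphi$ preserves it. With $\lambda(K)=\det\varphi(K)/\det K$, this gives
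\[
\det\sum_k\alpha_k\varphi(K_k)=\prod_k\lambda(K_k)^{\alpha_k}\cdot\det\sum_k\alpha_kK_k .
\]
For $r=2$ it follows that $(\lambda(K_1)/\lambda(K_2))^{\alpha_1}$ is a rational function of $\alpha_1$. So $\lambda$ is constant. Both sides are then homogeneous polynomials of degree $m$ in $\alpha$, and the identity extends to all $\alpha\in\RR^r$.

Suppose that $\sum_k\alpha_kK_k=0$, and put $B=\sum_k\alpha_k\varphi(K_k)$. Then $\det(\varphi(K_1)+tB)$ does not depend on $t$. Since $\varphi(K_1)$ is positive definite and $B$ is symmetric, $B=0$. Hence $\varphi$ has a linear extension, and this extension satisfies the determinant identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Each $g\in G$ gives a symmetry, by $\mathbf x\mapsto g\mathbf x$. Conversely, let $\varphi$ be a symmetry and let $\Phi$ be as in Lemma~\ref{lem:linear}. The span of $M$ contains the diagonal matrices and is stable under $K\mapsto DKD$ for diagonal $D$. These maps scale distinct entries on or above the diagonal by distinct monomials. So the span is $\cS_\cH$ for some graph $\cH$.

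The set $\Phi(\cS_\cH^+)$ is connected, contains no singular matrix and meets $\cS_m^+$. It therefore lies in $\cS_m^+$, and $\Phi$ preserves positive semidefiniteness. For $K\in\cS_\cH^+$, the rank of $A$ is the degree of the polynomial $\det(K+tA)$, so $\Phi$ preserves rank. Differentiating $\log\det$ twice gives $\la\Phi A,\Phi B\ra_{\Phi K}=\la A,B\ra_K$.

In particular $\Phi(e_i^2)=v_i^2$ for pairwise independent vectors $v_i$. For an edge $\{i,j\}$ of $\cH$, put $B=\Phi(e_i\vee e_j)$. Then
\[
\Phi\big((e_i+te_j)^2\big)=v_i^2+tB+t^2v_j^2
\]
is positive semidefinite of rank one for all $t$. If $z^Tv_i=z^Tv_j=0$, semidefiniteness gives first $z^TBz=0$ and then $Bz=0$. Thus $B=\alpha v_i^2+\beta\, v_i\vee v_j+\gamma v_j^2$. Semidefiniteness for all $t$ forces $\alpha=\gamma=0$, and rank one forces $\beta=\pm1$.

By Lemma~\ref{lem:glue}, $\Phi(A)=hAh^T$. The matrix $h$ is invertible because $\Phi(I)$ is. Hence $\varphi(K)=g\cdot K$ with $g=h^{-T}$, and $g\in G$ because $\varphi(M)\subseteq M$.
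\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pm}]
By Theorem~\ref{thm:main}(b) there is a $g\in G$ such that the bijection $x\mapsto y=g^{-1}f(x)$ preserves $\cN_K$ for every $K\in M$. It then preserves the likelihood ratio of $\cN_{2K}$ and $\cN_K$ almost everywhere, so $y^TKy=x^TKx$ almost everywhere. Let $K$ run through a basis of $\cS_\cH$ contained in $M$, with $\cH$ as in the preceding proof. We obtain $y_i^2=x_i^2$ for all $i$, and $y_iy_j=x_ix_j$ for all edges of $\cH$. Since $\cH$ is connected, $y=\pm x$ almost everywhere.
\end{proof}

\section{The curvature bound}\label{sec:curv}

From now on we use the metric $\la\cdot,\cdot\ra_K$. It is twice the Fisher--Rao metric, so its curvatures are half as large. Let $\pi_K$ be the orthogonal projection onto $\cL$, and put $A\circ B=(AB+BA)/2$.

The geodesics of $\cS_m^+$ satisfy $\ddot K=\dot KK^{-1}\dot K$. At $K=I$, the curvature of the plane spanned by orthonormal $A,B$ is
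\[
-\tfrac14\|AB-BA\|^2=\|A\circ B\|^2-\la A^2,B^2\ra;
\]
see Skovgaard (1984). Since $\cL$ is linear, the geodesics of $\cL\cap\cS_m^+$ satisfy
\begin{equation}\label{eq:geo}
\ddot K=\pi_K(\dot KK^{-1}\dot K).
\end{equation}
If $I\in\cL$ and $\pi=\pi_I$, the second fundamental form at $I$ is $-(1-\pi)(A\circ B)$. By the Gauss equation, the curvature of $\cL\cap\cS_m^+$ on the plane spanned by orthonormal $A,B\in\cL$ is
\begin{equation}\label{eq:gauss}
\|\pi(A\circ B)\|^2-\la\pi A^2,\pi B^2\ra .
\end{equation}
This is a case of the usual formula for Hessian metrics [Totaro (2004)].

\begin{proof}[Proof of Theorem~\ref{thm:curv}]
After a congruence, which replaces $\cL$ by another linear space, we may work at $K=I$. Let $A,B\in\cL$ be orthonormal and put $S=A^2+B^2$. Expression \eqref{eq:gauss} equals $-q/4$, where
\[
q=\|\pi S\|^2-\|\pi(A^2-B^2)\|^2-\|\pi(AB+BA)\|^2 .
\]
We must show that $q\le2$ and find the cases of equality.

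Let $\rho$ be the orthogonal projection onto the span of $A$ and $B$. Put $a=\tr A^3$, $b=\tr A^2B$, $c=\tr AB^2$ and $d=\tr B^3$. Then
\begin{align*}
\|\rho(A^2-B^2)\|^2+\|\rho(AB+BA)\|^2
&=(a-c)^2+4c^2+(b-d)^2+4b^2\\
&\ge\tfrac12(a+c)^2+\tfrac12(b+d)^2=\tfrac12\|\rho S\|^2 .
\end{align*}
Since $A,B\in\cL$, we obtain
\begin{equation}\label{eq:q}
q\le\|\pi S\|^2-\tfrac12\|\rho S\|^2\le\|S\|^2-\tfrac12\|\rho S\|^2 .
\end{equation}
After an orthogonal change of coordinates, $S$ is diagonal with entries $s_1\ge s_2\ge\dots\ge0$. These sum to $2$.

Suppose first that $s_1=1+\delta$ with $\delta>0$. Then
\[
\|S\|^2\le(1+\delta)^2+(1-\delta)^2=2+2\delta^2 .
\]
Rotating the pair $(A,B)$ within its span changes neither $S$ nor $\rho$. We may therefore assume that $B_{11}=0$ and $A_{11}=\alpha\ge0$. Put
\[
\beta=\sum_{j>1}(A_{1j}^2+B_{1j}^2),\qquad r=\Big(\sum_{i,j>1}(A_{ij}^2+B_{ij}^2)\Big)^{1/2}.
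\]
Then $\alpha^2+\beta=1+\delta$ and $\alpha^2+2\beta+r^2=2$, so $\alpha^2-r^2=2\delta$. By the Cauchy--Schwarz inequality and the inequality of arithmetic and geometric means,
\[
\la S,A\ra\ge(1+\delta)\alpha-(1-\delta)r=(\alpha-r)+\delta(\alpha+r)\ge2\sqrt2\,\delta .
\]
Hence $\|\rho S\|^2\ge8\delta^2$, and \eqref{eq:q} gives $q\le2-2\delta^2<2$.

Now suppose that $s_1\le1$. Then $\|S\|^2\le\sum_is_i=2$, so $q\le2$. If $q=2$, then $S$ is the orthogonal projection onto a plane $U$, and \eqref{eq:q} shows that $S\in\cL$ and $\rho S=0$. From $A^2+B^2=S$ we see that $A$ and $B$ vanish on $U^\perp$, so they lie in $S^2U$. From $\rho S=0$ we see that they have trace zero. Thus they span $P_U$, and together with $S$ they span $S^2U\subseteq\cL$.

Conversely, let $S^2U\subseteq\cL$, and let $A,B$ be an orthonormal basis of $P_U$. Then $A^2=B^2$ is half the projection onto $U$, and $AB+BA=0$. So $q=2$.
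\end{proof}

\section{Isometries}\label{sec:isom}

Call a plane $U\subseteq\RR^m$ \emph{admissible} if $S^2U\subseteq\cS_\cG$. Equivalently, $U$ is supported on a clique of $\cG$. Each edge $e=\{i,j\}$ gives an admissible plane $U_e=\operatorname{span}(e_i,e_j)$. We call the tangent planes $P_U$ with $U$ admissible \emph{extremal}. By Theorem~\ref{thm:curv}, an isometry maps extremal planes to extremal planes. We show that this determines its differential up to a congruence and a sign, and then analyse the sign.

\subsection{Pairs and triples of planes}

Give $\RR^m$ and $\cS_m$ the inner products attached to a fixed $K$, and give $\RR^{m'}$ and $\cS_{m'}$ those attached to a fixed $K'$. We omit the subscripts.

If $(u,v)$ is an orthonormal basis of $U$, then $(u^2-v^2,\,u\vee v)$ is an orthogonal basis of $P_U$, and both vectors have squared norm $2$. Rotating $(u,v)$ through an angle $\theta$ rotates this basis through $2\theta$, and replacing $v$ by $-v$ reflects it. Consequently an orientation of $U$ induces one of $P_U$. Moreover, every linear isometry $P_U\to P_{U'}$ is the restriction of the map $S^2o:u^2\mapsto(ou)^2$ for a linear isometry $o:U\to U'$. We write $a(u,U)=u^2-v^2$; this element of $P_U$ determines the unit vector $u\in U$ up to sign.

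\begin{lem}\label{lem:sign}
Consider a family of planes $U\subseteq\RR^m$. Let $F$ be a linear map from the sum of the $P_U$ into $\cS_{m'}$ that preserves inner products and maps each $P_U$ onto some $P_{U'}$.
\begin{enumerate}
\item[(i)] If $U_1\cap U_2=\RR u$, then $U_1'\cap U_2'=\RR u'$, where $u$ and $u'$ are unit vectors. There is a sign $\epsilon(U_1,U_2)$ such that $Fa(u,U_k)=\epsilon(U_1,U_2)\,a(u',U_k')$ for $k=1,2$.
\item[(ii)] If $U$ meets each of $U_1$ and $U_2$ in a line, then $\epsilon(U,U_1)=\epsilon(U,U_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $c_1\ge c_2\ge0$ be the cosines of the principal angles between $U_1$ and $U_2$. Choose orthonormal bases $(u_k,v_k)$ of $U_k$ with $(u_1,u_2)=c_1$, $(v_1,v_2)=c_2$ and $(u_1,v_2)=(v_1,u_2)=0$. Then
\[
\la u_1^2-v_1^2,u_2^2-v_2^2\ra=c_1^2+c_2^2,\qquad \la u_1\vee v_1,u_2\vee v_2\ra=2c_1c_2,
\]
and the mixed products vanish. So the principal cosines between $P_{U_1}$ and $P_{U_2}$ are $(c_1^2+c_2^2)/2\ge c_1c_2$. These determine $c_1$ and $c_2$, which are therefore the same for $U_1',U_2'$.

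The planes $U_1,U_2$ meet in a line exactly when $c_1=1>c_2$. In that case the two principal cosines between $P_{U_1}$ and $P_{U_2}$ differ. Hence, up to a common sign, $(a(u,U_1),a(u,U_2))$ is the only pair in $P_{U_1}\times P_{U_2}$ of vectors of squared norm $2$ with maximal inner product. The same holds for $U_1',U_2'$, and (i) follows.

(ii) Orient $U$. For $k=1,2$, let $(u_k,v_k)$ be a positive orthonormal basis of $U$ with $u_k\in U_k$. Complete $u_k$ to an orthonormal basis of $U_k$ by
\[
w_k=c_kv_k+s_k\xi_k,
\]
where now $c_k\ge0$, $s_k>0$, and $\xi_k\perp U$ is a unit vector. Put $a_k=u_k^2-w_k^2=a(u_k,U_k)$ and $b_k=c_k\,u_k\vee w_k$. Then $b_k$ is the orthogonal projection of $u_k\vee v_k$ onto $P_{U_k}$.

Let a bar denote the component orthogonal to $P_U$, and put $\Pi=u_1^2+v_1^2=u_2^2+v_2^2$. Both $u_k^2$ and $v_k^2$ have component $\Pi/2$, so
\[
\bar a_k=s_k^2\big(\tfrac12\Pi-\xi_k^2\big)-c_ks_k\,v_k\vee\xi_k,\qquad
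\bar b_k=c_ks_k\,u_k\vee\xi_k .
\]
With $\gamma=(\xi_1,\xi_2)$, this gives
\begin{align*}
\la\bar a_1,\bar a_2\ra&=s_1^2s_2^2\big(\tfrac12+\gamma^2\big)+2c_1c_2s_1s_2\gamma\,(v_1,v_2),\\
\la\bar b_1,\bar b_2\ra&=2c_1c_2s_1s_2\gamma\,(u_1,u_2).
\end{align*}
The two bases of $U$ differ by a rotation, so $(u_1,u_2)=(v_1,v_2)$. Therefore
\begin{equation}\label{eq:pos}
\la\bar a_1,\bar a_2\ra-\la\bar b_1,\bar b_2\ra=s_1^2s_2^2\big(\tfrac12+\gamma^2\big)>0 .
\end{equation}

Orient $U'$ so that $F:P_U\to P_{U'}$ preserves orientation. By (i) we can repeat the construction for $U',U_1',U_2'$. Put $\epsilon_k=\epsilon(U,U_k)$. Again by (i),
\[
Fa_k=\epsilon_ka_k',\qquad Fa(u_k,U)=\epsilon_k\,a(u_k',U').
\]
Applying a positive quarter turn in $P_U$ and $P_{U'}$ to the second identity gives $F(u_k\vee v_k)=\epsilon_k\,u_k'\vee v_k'$. Projecting onto $P_{U_k}$ and $P_{U_k'}$ gives $Fb_k=\epsilon_kb_k'$. Finally, $F$ commutes with the bars. So the left side of \eqref{eq:pos} is $\epsilon_1\epsilon_2$ times its primed counterpart. Both are positive, and hence $\epsilon_1=\epsilon_2$.
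\end{proof}

\subsection{Connected graphs}

In this subsection, $\cG$ and $\cH$ are connected graphs on $m\ge2$ and $m'\ge2$ vertices. Put $N_\cG=\{K\in\cS_\cG^+:\det K=1\}$. Its tangent space at $K$ is the kernel $T_K$ of the linear form
\[
\tau(A)=\tr(K^{-1}A)=\la A,K\ra_K
\]
on $\cS_\cG$. In the coordinates \eqref{eq:split}, $\cS_\cG^+$ is the Riemannian product $\RR\times N_\cG$.

The planes $P_{U_e}$ span $T_K$. Indeed, their span together with $e_1^2$ contains $S^2U_e$ for each edge $e$ at the vertex $1$. By connectedness it then contains every $S^2U_e$, and so all of $\cS_\cG$.

\begin{prop}\label{prop:point}
Let $K\in N_\cG$ be generic and let $K'\in N_\cH$. Let $F:T_K\to T_{K'}$ be a bijective linear isometry that maps extremal planes to extremal planes. Then $m=m'$, and there are a sign $\epsilon$ and an $h\in\GL_m(\RR)$ with
\[
F(A)=\epsilon\,hAh^T,\qquad hKh^T=K',\qquad h\cS_\cG h^T=\cS_\cH .
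\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:sign} to the planes $U_e$. As $\cG$ is connected, the signs $\epsilon(U_e,U_f)$ have a common value $\epsilon$ for all pairs of edges that share a vertex. If there is only one edge, take $\epsilon=1$. Replacing $F$ by $\epsilon F$, we may assume that $\epsilon=1$.

Choose isometries $o_e:U_e\to U_e'$ with $F=S^2o_e$ on $P_{U_e}$. If the edges $e$ and $f$ share the vertex $i$, then Lemma~\ref{lem:sign}(i) gives $o_ee_i=\pm o_fe_i$. So the maps $S^2o_e$ agree on the overlaps of their domains, and they combine to a linear map $\Phi:\cS_\cG\to\cS_\cH$. With $v_i=o_ee_i$ for any one edge $e$ at $i$, we have
\[
\Phi(e_i^2)=v_i^2,\qquad \Phi(e_i\vee e_j)=\pm v_i\vee v_j .
\]
The map $\Phi$ agrees with $F$ on $T_K$. It also satisfies $\tau'\circ\Phi=\tau$, where $\tau'(A)=\la A,K'\ra_{K'}$, since this holds on each $S^2U_e$. In particular, $\Phi$ is bijective.

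The symmetric bilinear form $\la\Phi A,\Phi B\ra_{K'}-\la A,B\ra_K$ vanishes on $T_K\times T_K$. It therefore equals $\tau(A)\ell(B)+\ell(A)\tau(B)$ for some linear form $\ell$. It also vanishes on each $S^2U_e$, where $\tau$ is not identically zero. So $\ell$ vanishes on each $S^2U_e$, and hence $\ell=0$. Thus $\Phi$ is an isometry.

Now $\tau'\circ\Phi=\tau$ gives $\Phi(K)=K'$, and so $m=\la K,K\ra_K=\la K',K'\ra_{K'}=m'$. Lemma~\ref{lem:glue} provides $h$, which is invertible because $hKh^T=K'$.
\end{proof}

\begin{prop}\label{prop:conn}
Let $\phi$ be an isometry from a nonempty connected open set $O\subseteq N_\cG$ onto an open subset of $N_\cH$. Then there is an invertible $h$ with $|\det h|=1$ and $h\cS_\cG h^T=\cS_\cH$ such that either $\phi(Y)=hYh^T$ on $O$, or $\cG$ is complete and $\phi(Y)=hY^{-1}h^T$ on $O$.
\end{prop}

\begin{proof}
An isometry of a connected manifold is determined by its value and its differential at one point. So we may shrink $O$ and assume that all its points are generic. By Theorem~\ref{thm:curv}, Proposition~\ref{prop:point} applies to $d\phi_K$ for every $K\in O$. If the sign is $+1$ at some point, then $\phi$ is the corresponding congruence.

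Suppose instead that the sign is $-1$ at every point. Then $\phi$ reverses the sign of the function $\tr\big((K^{-1}\dot K)^3\big)$ along every curve $K(t)$ in $O$. A geodesic of $N_\cG$ is also a geodesic of $\cS_\cG^+$, and along it \eqref{eq:geo} gives
\[
\frac{d}{dt}\tr\big((K^{-1}\dot K)^3\big)=-3\,\big\|(1-\pi_K)(\dot KK^{-1}\dot K)\big\|_K^2\le0 .
\]
The same inequality holds along the image geodesic in $N_\cH$, so both derivatives vanish. Hence $AK^{-1}A\in\cS_\cG$ for all $K\in O$ and $A\in T_K$. Adding multiples of $K$ to $A$ extends this to all $A\in\cS_\cG$.

For $A=e_i^2+e_j^2$ with $i\neq j$, the $(i,j)$ entry of $AK^{-1}A$ is $(K^{-1})_{ij}\ne0$. So $\cG$ is complete. Fix $K\in O$, and write $d\phi_K(A)=-h_0Ah_0^T$ with $h_0Kh_0^T=\phi(K)$. The isometry $Y\mapsto h_0KY^{-1}Kh_0^T$ has the same value and differential at $K$ as $\phi$. Take $h=h_0K$.
\end{proof}

\subsection{General graphs}

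\begin{proof}[Proof of Theorem~\ref{thm:isom}]
Let $\cG_1,\dots,\cG_c$ be the components of $\cG$. The coordinates \eqref{eq:split} give a Riemannian product
\[
\cS_\cG^+=\RR^c\times N_{\cG_1}\times\dots\times N_{\cG_c},
\]
in which isolated vertices contribute one-point factors $N_{\cG_r}$.

Each extremal plane is tangent to one factor $N_{\cG_r}$, and the extremal planes tangent to this factor span its tangent space. Planes tangent to different factors are orthogonal. Any two admissible planes in the same component are joined by a chain of admissible planes in which consecutive members share a line. The corresponding extremal planes are not orthogonal, by the computation in Lemma~\ref{lem:sign}(i). Thus nonorthogonality generates an equivalence relation on the extremal planes, and the spans of its classes are the tangent spaces of the nontrivial factors $N_{\cG_r}$. Their common orthogonal complement is the tangent space of $\RR^c$.

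It follows that $d\phi$ matches the nontrivial factors for $\cG$ with those for $\cH$, and matches the two Euclidean factors. In particular, the graphs have equally many components and equally many isolated vertices. The matching is locally constant. So on a small product neighbourhood, $\phi$ is a product of local isometries of the factors.

The isometry of the Euclidean factor extends to a Euclidean motion, and the others are described by Proposition~\ref{prop:conn}. Assemble the matrices from that proposition, with a $1$ for each isolated vertex, into a block matrix $h$ with $h\cS_\cG h^T=\cS_\cH$. On the neighbourhood, $\phi$ is a composition of inversions and a determinant motion, followed by $K\mapsto hKh^T$. By connectedness this holds on the whole domain of $\phi$.

Finally, Proposition~\ref{prop:perm} gives $h^{-T}=\sigma g_0$ with $g_0\in G^0$ and $\sigma\cdot\cS_\cG^+=\cS_\cH^+$. The permutation $\sigma$ is an isomorphism from $\cG$ to $\cH$.
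\end{proof}

\section{Small examples}\label{sec:examples}

\begin{exmp}
Consider again the chain graph $1\to2-3\leftarrow4$. In both interpretations, the pairs that occur in no statement of $\cI$ form the path $1-2-3-4$, and $\Aut(\cI)$ is generated by $(14)(23)$.

For the LWF model, test \eqref{eq:crit} on $(1,3|24)$. For $j=1$ it requires $3\ci\{1,i\}\mid\{2,4\}\setminus i$, which fails because $i$ is equal or adjacent to $3$. For $j=3$ it requires $1\ci\{3,i\}\mid\{2,4\}\setminus i$. This fails for $i=1,2$ for the same reason, and for $i=4$ because $X_1$ and $X_4$ can be dependent given $X_2$. The cases $j=4,2$ are symmetric. So $G^0$ is diagonal.

The AMP model is also defined by $(1,4|\emptyset)$, $(1,3|\emptyset)$ and $(2,4|\emptyset)$. For this list, $j\preccurlyeq i$ says that every variable independent of $X_i$ throughout the model is also independent of $X_j$. So $G^0$ consists of the invertible matrices of the form
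\[
\begin{bmatrix}*&0&0&0\\ *&*&0&0\\0&0&*&*\\0&0&0&*\end{bmatrix}.
\]
\end{exmp}

It is natural to hope that Theorem~\ref{thm:isom} holds in the generality of Theorem~\ref{thm:main}. The next example disproves this.

\begin{exmp}\label{ex:dag}
Take the directed acyclic graph with arrows from each of $1,2$ to each of $3,4$. Its model is parametrized by
\[
X_1=\varepsilon_1,\qquad X_2=\varepsilon_2,\qquad X_i=\beta_{i1}X_1+\beta_{i2}X_2+\varepsilon_i\quad(i=3,4),
\]
with independent $\varepsilon_k\sim\cN(0,\omega_k)$. The Fisher--Rao metric is
\[
\frac12\sum_{k=1}^4\frac{d\omega_k^2}{\omega_k^2}+\sum_{i=3}^4\sum_{j=1}^2\frac{\omega_j}{\omega_i}\,d\beta_{ij}^2 .
\]
So the map $\psi$ that changes the sign of $\beta_{31}$ alone is an isometry. It even preserves the Kullback--Leibler divergence, in which the coefficients enter only through the squares $(\beta_{ij}-\beta'_{ij})^2$.

We claim that $\psi$ is not of the form $K\mapsto c(K)\,hK^{\pm1}h^T$ with scalars $c(K)>0$. Suppose that it is. Since $\psi$ fixes all diagonal matrices, and in particular $I$, we may take $h$ orthogonal. Comparing eigenvalues at $K=\operatorname{diag}(1,1,1,2)$ excludes the exponent $-1$. Since $\psi$ preserves determinants, $c=1$. Then $h$ commutes with all diagonal matrices, so it is a diagonal matrix of signs. Such a matrix leaves $\beta_{31}\beta_{32}\beta_{41}\beta_{42}$ unchanged, whereas $\psi$ negates it.

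In particular, the hypothesis of Theorem~\ref{thm:main}(b) cannot be weakened to preservation of the Fisher information, or of the Kullback--Leibler divergence, even if determinant motions and inversions are allowed in the conclusion.
\end{exmp}

\section{What's next}

Theorem~\ref{thm:main} identifies the largest group that acts on a centred Gaussian conditional independence model through the data. The isometry groups of directed and mixed graphical models remain undetermined. By Example~\ref{ex:dag}, they can contain discrete elements that are not induced by any transformation of the data. We do not know whether there are also new one-parameter groups. Our method does not apply directly, because these models are in general not linear in $K$.

It would also be useful to turn \eqref{eq:crit} into a condition on adjacencies for general chain graphs and ancestral graphs. Draisma and Zwiernik (2017) obtained such a condition, in terms of the essential graph, when there are no flags.

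\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Ann. Math. Statist.} \textbf{24} 265--272.
\item Chern, S. S., do Carmo, M. and Kobayashi, S. (1970). Minimal submanifolds of a sphere with second fundamental form of constant length. In \emph{Functional Analysis and Related Fields} 59--75. Springer.
\item Cort\'es Oyarce, B. and Petrache, M. (2026). Sectional curvature of the Fisher--Rao metric: Gaussian models, exponential families and Gaussian mixtures. arXiv:2612.04621.
\item Dolcetti, A. and Pertici, D. (2019). Differential properties of spaces of symmetric real matrices. \emph{Rend. Semin. Mat. Univ. Politec. Torino} \textbf{77} 25--43.
\item Draisma, J., Kuhnt, S. and Zwiernik, P. (2013). Groups acting on Gaussian graphical models. \emph{Ann. Statist.} \textbf{41} 1944--1969.
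\item Draisma, J. and Zwiernik, P. (2017). Automorphism groups of Gaussian Bayesian networks. \emph{Bernoulli} \textbf{23} 1102--1129. arXiv:1501.03013.
\item Eaton, M. L. (1969). On linear transformations which preserve the determinant. \emph{Illinois J. Math.} \textbf{13} 722--727.
\item Hildebrand, R. (2016). Spectrahedral cones generated by rank 1 matrices. \emph{J. Global Optim.} \textbf{64} 349--397.
\item Ishi, H., Kobayashi, H. and Okuda, T. (2026). Invariant statistical connections on the multivariate centered Gaussian model and their moduli spaces. arXiv:2605.30300.
\item Levitz, M., Perlman, M. D. and Madigan, D. (2001). Separation and completeness properties for AMP chain graph Markov models. \emph{Ann. Statist.} \textbf{29} 1751--1784.
\item Li, Y., Qiao, Y., Wigderson, A., Wigderson, Y. and Zhang, C. (2022). Connections between graphs and matrix spaces. arXiv:2206.04815.
\item Nabeya, S. and Kariya, T. (1986). Transformations preserving normality and Wishart-ness. \emph{J. Multivariate Anal.} \textbf{20} 251--264.
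\item Pe\~na, J. M. (2011). Faithfulness in chain graphs: The Gaussian case. In \emph{Proc. 14th International Conference on Artificial Intelligence and Statistics}.
\item Richardson, T. and Spirtes, P. (2002). Ancestral graph Markov models. \emph{Ann. Statist.} \textbf{30} 962--1030.
\item Skovgaard, L. T. (1984). A Riemannian geometry of the multivariate normal model. \emph{Scand. J. Statist.} \textbf{11} 211--223.
\item Torgersen, E. (1991). \emph{Comparison of Statistical Experiments}. Cambridge Univ. Press.
\item Totaro, B. (2004). The curvature of a Hessian metric. \emph{Internat. J. Math.} \textbf{15} 369--391.
\item Walsh, C. (2018). Gauge-reversing maps on cones, and Hilbert and Thompson isometries. \emph{Geom. Topol.} \textbf{22} 55--104.
\end{list}

\end{document}
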